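# The infinitesimal Jacquet–Rallis trace formula for linear groups: exceptional characters and uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zydor's infinitesimal Jacquet–Rallis trace formula is twisted by a Hecke character $\eta|\cdot|^s$ with $s\neq\pm1$. We determine the exact order of the pole of each geometric term at $s=\pm1$, and obtain a trace formula at these points whose defect of equivariance is the least possible. An equivariant trace formula exists if and only if $s\ne\pm1$ or $\eta$ has order greater than $n$. When it exists it is unique: the regular semi-simple orbital integrals and Fourier invariance determine all the singular terms. We also prove a converse theorem in which the regular semi-simple terms are not prescribed.

## 0. Introduction

### 0.1. Context

The relative trace formula of Jacquet and Rallis [JR] was designed for the Gan–Gross–Prasad conjecture. Its infinitesimal version for linear groups concerns the action of $G=\mathrm{GL}_n$ on $\tilde{\mathfrak g}=\mathfrak{gl}_{n+1}$ over a number field $F$. By truncation, Zydor [Z] attaches an equivariant distribution $I_{\mathfrak o}(\eta_s,\cdot)$ to each geometric class $\mathfrak o$ and each Hecke character $\eta_s=\eta|\cdot|^s$ with $s\neq\pm1$. He proves that their sum is invariant under the partial Fourier transforms. Chaudouard and Zydor [CZ] established descent and transfer for these distributions when $s=0$ and $\eta$ is quadratic. Lu [Lu] computed them on test functions with regular support.

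We answer two questions: what happens at $s=\pm1$, and whether any other regularisation could give a different formula.

### 0.2. Our results

Let $n\geq1$ and $V=F^n$. We write elements of $\tilde{\mathfrak g}$ as $X=(A,u,\xi,z)\in\mathfrak{gl}(V)\times V\times V^*\times\mathbb G_a$, and put
$$\mathrm{inv}(X)=(\chi,\beta,z),\qquad \chi(t)=\det(t-A),\qquad \beta(t)/\chi(t)=\xi(t-A)^{-1}u .$$
These triples form an affine space $\mathcal A$, and $\mathcal O=\mathcal A(F)$ is the set of classes. A class is regular semi-simple if $\gcd(\chi,\beta)=1$. We call it *separable* if $\chi$ is separable; these are the relatively regular semi-simple classes of [Z].

Every Hecke character is uniquely $\omega=\eta_s$ with $s\in\mathbb C$ and $\eta$ trivial on $\mathbb R_{>0}$. For $\mathfrak o$ regular semi-simple and $X\in\mathfrak o$, set
$$O_{\mathfrak o}(f)=\int_{G(\mathbb A)}f(x^{-1}\cdot X)\,\omega(\det x)\,dx,\qquad f\in\mathcal S(\tilde{\mathfrak g}(\mathbb A)).$$
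Put $f^y(X)=f(y\cdot X)$. Let $\mathcal F_1,\mathcal F_2,\mathcal F_3$ be the Fourier transforms in $A$, in $(u,\xi)$ and in $z$, taken with respect to the trace form and a non-trivial character $\psi$ of $F\backslash\mathbb A$.

**Definition 0.1.** A *summation formula of character $\omega$* is a family $(D_{\mathfrak o})_{\mathfrak o\in\mathcal O}$ of tempered distributions on $\tilde{\mathfrak g}(\mathbb A)$ with the following properties.

- **(S1)** For $y\in G(\mathbb A)$, the quantity $\omega(\det y)^{-1}D_{\mathfrak o}(f^y)$ is a polynomial in $\log|\det y|$, of degree bounded independently of $\mathfrak o$ and $f$.
- **(S2)** $D_{\mathfrak o}((\phi\circ\mathrm{inv})f)=\phi(\mathfrak o)D_{\mathfrak o}(f)$ for all $\phi\in C_c^\infty(\mathcal A(\mathbb A))$.
- **(S3)** The sum $D(f)=\sum_{\mathfrak o}D_{\mathfrak o}(f)$ converges absolutely, and $D\circ\mathcal F_i=D$ for $i=1,2,3$.

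The least bound in (S1) is the *degree* of the formula. Formulas of degree $0$ are called *equivariant*. A *trace formula* is a summation formula with $D_{\mathfrak o}=O_{\mathfrak o}$ for every regular semi-simple $\mathfrak o$.

The main result of [Z] is that an equivariant trace formula exists for $s\ne\pm1$.

Let $d\le\infty$ be the order of $\eta$. For a monic irreducible $P\in F[t]$, let $\eta_P$ be the composite of $\eta$ with the norm from $F[t]/P$, and let $d_P$ be its order. Define
$$r(\mathfrak o)=\sum_P\Big\lfloor \frac{m_P}{d_P}\Big\rfloor\ \text{ where }\gcd(\chi,\beta)=\prod_P P^{m_P},\qquad k(\omega)=\begin{cases}\lfloor n/d\rfloor& s=\pm1,\\ 0& s\neq\pm1.\end{cases}$$

**Theorem 0.2** (cf. §2.2). *At both $s=1$ and $s=-1$, the pole of $I_{\mathfrak o}(\eta_s,\cdot)$ has order exactly $r(\mathfrak o)$. The pole of $\sum_{\mathfrak o}I_{\mathfrak o}(\eta_s,\cdot)$ has order exactly $\lfloor n/d\rfloor$.*

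Our main result holds for every Hecke character.

**Theorem 0.3** (cf. §4.2). *Let $\omega=\eta_s$.*

1. *The constant terms of the Laurent expansions of the $I_{\mathfrak o}$ at $s$ form a trace formula of character $\omega$.*
2. *Every trace formula of character $\omega$ has degree exactly $k(\omega)$. In particular, an equivariant one exists if and only if $s\ne\pm1$ or $d>n$.*
3. *The trace formula of character $\omega$ is unique if and only if $k(\omega)=0$.*

So for $s\neq\pm1$, any regularisation satisfying (S1)–(S3) gives Zydor's distributions, class by class. For $\eta$ quadratic and $n\ge 2$, no regularisation gives an equivariant formula at $s=\pm1$. The main step of the proof is the following.

**Theorem 0.4** (cf. §3). *A summation formula whose terms vanish on all separable classes is zero.*

Finally, we stop prescribing the regular semi-simple terms. In an equivariant summation formula they have the form $c(\mathfrak o)O_{\mathfrak o}$. Let $B_{\mathfrak o}$ be the quadratic form with matrix $(\xi A^{i+j}u)_{0\le i,j<n}$. Let $S$ be the set of places where $\omega_v$ has order exactly $2$, and put $\varepsilon(\mathfrak o)=(\omega_v(\det B_{\mathfrak o}))_{v\in S}$.

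**Theorem 0.5** (cf. §5). *In an equivariant summation formula of character $\omega$, the coefficient $c(\mathfrak o)$ depends only on $\varepsilon(\mathfrak o)$ and on the signatures of $B_{\mathfrak o}$ at the real places of $S$. If $k(\omega)>0$, then $c=0$. If $k(\omega)=0$, then $c$ determines the formula, and every function of $\varepsilon(\mathfrak o)$ occurs as $c$.*

When $k(\omega)=0$ and $S$ contains no real place, this is a complete classification. In particular, if $\mathrm{Re}(s)\ne0$ and $s\neq\pm1$, every equivariant summation formula is a scalar multiple of Zydor's. For $\omega$ quadratic, the invariants in Theorem 0.5 are those of the Hermitian space attached to $\mathfrak o$ in the Jacquet–Rallis comparison.

We do not decide whether every function of the signatures occurs. Nor do we classify the formulas with $c=0$ when $k(\omega)>0$.

Several ingredients come from earlier work.

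- The lower bound in Theorem 0.2 rests on Lu's regular orbital integral [Lu]. We reprove the case we need.
- In [CZ], Fourier invariance and a theorem of Aizenbud [A] control the nilpotent term, while the other singular terms are treated by descent of the truncated integrals. Such a descent is not available for an abstract family $(D_{\mathfrak o})$.
- The map $A\mapsto A+\lambda u\xi$, and the use of homogeneity forced by a quadratic form, come from [AGRS].
- The Weil representation was used in this setting in [BP, Zh].
- Lemma 3.1 is in the spirit of Losev's work on quantised Gieseker varieties [Lo], and Lemma 5.1 is analogous to Cazanave's theorem on rational functions [Ca]. We use neither result.

## 1. Prolegomena

### 1.1. The invariants

Let $\mathrm{res}$ denote the coefficient of $t^{-1}$ in the expansion at infinity. Then $\xi p(A)u=\mathrm{res}(p\beta/\chi)$ for every polynomial $p$. Each class $\mathfrak o$ contains an element $X_{\mathfrak o}$ given by
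$$V\simeq F[t]/\chi,\qquad A=t,\qquad u=1,\qquad \xi(p)=\mathrm{res}(p\beta/\chi).$$
This identifies the open set $\tilde{\mathfrak g}_+$ on which $u$ is cyclic for $A$ with $G\times\mathcal A$. It contains the regular semi-simple fibres. So on such a fibre, (S2) and equivariance force $D_{\mathfrak o}$ to be a multiple of $O_{\mathfrak o}$.

Tempered distributions are continuous in the archimedean variable. By the Banach–Steinhaus theorem, so are all partial sums in (S3). Inserting a cut-off function shows that (S2) extends to every smooth $\phi$ for which $\phi\circ\mathrm{inv}$ is a multiplier of $\mathcal S$. This includes functions of a single place.

Let $\partial D_{\mathfrak o}(f)$ be the coefficient of $\log|\det y|$ in (S1). By interpolation, $\partial D$ is a linear combination of translates of $D$, so it is again a summation formula. Composing translations gives
$$D_{\mathfrak o}(f^y)=\omega(\det y)\,\big(e^{\log|\det y|\,\partial}D_{\mathfrak o}\big)(f).\tag{1.1}$$

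### 1.2. Zydor's distributions

We use the numbering of the arXiv version of [Z]. A relatively standard parabolic subgroup $\tilde Q$ of $\mathrm{GL}_{n+1}$ has one Levi block containing the last basis vector. Let $l_+$ and $l_-$ be the numbers of blocks before and after it. Let $f_{\tilde Q}$ be the constant term of $f$ along $\tilde Q$ [Z, §3.2], and let $T$ be a sufficiently regular truncation parameter. We need three facts.

**(Z1)** For $s\ne\pm1$, the $I_{\mathfrak o}(\eta_s,\cdot)$ are $\eta_s$-equivariant and satisfy (S3). They equal $O_{\mathfrak o}$ on regular semi-simple classes [Z, 3.11, 3.12, 4.1].

**(Z2)** There are constants $c_{\tilde Q}$ such that
$$I_{\mathfrak o}(\eta_s,f)=\sum_{\tilde Q}\frac{c_{\tilde Q}\,e^{\underline\rho_{\tilde Q,s}(T)}}{(1+s)^{l_+}(1-s)^{l_-}}\,I^{M_{\tilde Q},T}_{\mathfrak o}(\eta_s,f_{\tilde Q})\tag{1.2}$$
[Z, 3.2, 3.6, 3.8]. The values of $\underline\rho_{\tilde Q,s}$ on the fundamental coweights are positive multiples of $1+s$ ($l_+$ times) and of $1-s$ ($l_-$ times). The truncated integrals on the right are entire in $s$, and absolutely summable over $\mathfrak o$, locally uniformly in $s$.

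On a function that is a product over the blocks, $I_{\mathfrak o}^{M_{\tilde Q},T}$ is a finite sum of products. Each product has a factor $J^T_{\chi_j}(\eta,\cdot)$ for each of the $l_++l_-$ blocks above, and $\prod_j\chi_j$ divides $\gcd(\chi,\beta)$. Here $J^T_{\chi_j}(\eta,\cdot)$ is Chaudouard's truncated integral [Ch] for the matrices of characteristic polynomial $\chi_j$, twisted by $\eta\circ\det$.

**(Z3)** For $s\neq\pm1$, the difference between the truncated integral $I^T_{\mathfrak o}$ and $I_{\mathfrak o}$ is a polynomial-exponential in $T$. Its exponents are among the $\underline\rho_{\tilde R,s}$, where $\tilde R$ is proper and contains some $\tilde Q$ with $f_{\tilde Q}\neq0$ [Z, 3.4, 3.7]. Moreover, as $T\to\infty$ along a regular ray,
$$I^T_{\mathfrak o}(\eta_s,f)-\int_{G(F)\backslash G(\mathbb A)}F^{\tilde G}(x,T)\sum_{X\in\mathfrak o}f(x^{-1}\cdot X)\,\eta_s(\det x)\,dx\longrightarrow0$$
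[Z, 2.7]. The characteristic functions $F^{\tilde G}(\cdot,T)$ tend pointwise to $1$.

The truncated integrals are continuous in $f$, by the closed graph theorem applied to the map from $f$ to its truncated kernel in $L^1$. The $I_{\mathfrak o}$ satisfy (S2), because $\mathrm{inv}(X+U)=\mathrm{inv}(X)$ for $X\in\mathfrak m_{\tilde Q}$ and $U\in\mathfrak n_{\tilde Q}$.

Write $I_{\mathfrak o}(\eta_{s+\tau},\cdot)=\sum_jI^{(j)}_{\mathfrak o}\tau^j$. By (Z1) and (Z2), each $I^{(j)}$ is a summation formula of character $\eta_s$, and
$$\partial I^{(j)}=I^{(j-1)}.\tag{1.3}$$
The orbital integrals $O_{\mathfrak o}$ are entire in $s$. Hence $I^{(0)}$ is a trace formula, and the $I^{(j)}$ with $j<0$ vanish on regular semi-simple classes.

### 1.3. Symmetries

Put $f^\sharp(A,u,w,z)=\int f(A,u,\xi,z)\psi(\xi w)\,d\xi$ for $w\in V(\mathbb A)$. A matrix $g\in\mathrm{SL}_2(\mathbb A[t])$ acts by
$$(R(g)f)^\sharp(A,u,w,z)=f^\sharp(A,(u,w)g(A),z).$$
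The matrix $n(p)=\left(\begin{smallmatrix}1&p\\0&1\end{smallmatrix}\right)$ acts by multiplication by $\psi(\xi p(A)u)$. The transform $\mathcal F_2$ is the action of a Weyl element.

**Lemma 1.1.** *Let $D$ be a summation formula.*

1. *$D$ is invariant under multiplication by $\psi(p\circ\mathrm{inv})$, for $p\in F[\mathcal A]$.*
2. *For $\lambda,\mu\in F$, let $\nu(X)=(A+\lambda u\xi,u,\xi,z+\mu)$. Then $D_{(\chi,\beta,z)}(f\circ\nu)=D_{(\chi-\lambda\beta,\beta,z+\mu)}(f)$.*
3. *$D_{\chi,z}=\sum_\beta D_{(\chi,\beta,z)}$ is invariant under $\mathrm{SL}_2(F[t])$.*

*Proof.* Part 1 follows from (S2).

The operator $f\mapsto f\circ\nu$ is conjugate under $\mathcal F_1\mathcal F_3$ to multiplication by $\psi(-\lambda\xi Au-\mu z)$. It therefore preserves $D$. The map $\nu$ acts on $\mathcal A$ as indicated, and (S2) isolates each class. This gives part 2.

The distribution $D_{\chi,z}$ is the product of $D$ with a cut-off function of $(\chi,z)$, and this cut-off commutes with $R$. The $n(p)$ and the Weyl element generate $\mathrm{SL}_2(F[t])$. This gives part 3. ∎

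## 2. The poles at $s=\pm1$

### 2.1. A vanishing lemma

**Lemma 2.1.** *Let $\chi=\prod P^{m_P}$. If $J^T_\chi(\eta,\cdot)\neq0$, then $d_P\mid m_P$ for every $P$.*

*Proof.* We argue by induction on $m=\deg\chi$. Suppose the condition fails. Then in every factorisation of $\chi$ it fails for some factor. So the analogous distribution $J_\chi^{M,T}$ on each proper Levi subalgebra vanishes.

For $y\in\mathrm{GL}_m(\mathbb A)^1$ we have the usual variance formula
$$J^T_\chi(\eta,\phi^y)=\eta(\det y)\Big(J^T_\chi(\eta,\phi)+\sum_{Q\ \mathrm{proper}}J_\chi^{M_Q,T}(\eta,\phi_{Q,y})\Big),$$
with Schwartz functions $\phi_{Q,y}$. It is obtained by substituting $xy$ for $x$ and expanding $\hat\tau_P$ in Arthur's functions $\Gamma'_Q$, as in [Ch] and [Z, §3.4]. Thus $J^T_\chi(\eta,\cdot)$ is $\eta\circ\det$-equivariant. This holds under all of $\mathrm{GL}_m(\mathbb A)$, since $\eta$ is trivial on $\mathbb R_{>0}$.

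Suppose it is non-zero. At a finite place $v$ it is supported on finitely many orbits, so one of them carries a non-zero equivariant distribution. Centralisers are unimodular, so $\eta_v\circ\det$ is trivial on the centraliser of a point of that orbit. This centraliser contains $(F_v[t]/P)^\times$, acting on the $P$-primary subspace with determinant the $m_P$-th power of the norm. Hence $\eta_P^{m_P}$ is trivial at all finite places, and so is trivial. This holds for every $P$, a contradiction. ∎

### 2.2. Proof of Theorem 0.2

By Lemma 2.1, each $\chi_j$ occurring in a non-zero term of (1.2) is divisible by some $P^{d_P}$. Since $\prod\chi_j$ divides $\gcd(\chi,\beta)$, we get $l_++l_-\le r(\mathfrak o)$. This is the upper bound.

For the lower bound, let $\Sigma$ be a large finite set of places containing the archimedean ones. Take $f=\otimes f_v$, with $f_v\in C_c^\infty(\tilde{\mathfrak g}_+(F_v))$ for $v\in\Sigma$ and $f_v=\mathbf 1_{\tilde{\mathfrak g}(\mathcal O_v)}$ otherwise. We compute
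$$\int_{G(\mathbb A)}f(x^{-1}\cdot X_{\mathfrak o})\,\eta_s(\det x)\,dx.\tag{2.1}$$
The factors at $\Sigma$ are entire. Since $\tilde{\mathfrak g}_+\simeq G\times\mathcal A$, they can be made non-zero at $s=-1$.

For $v\notin\Sigma$, the factor is a sum over the $t$-stable lattices $\Lambda$ that contain $1$ and on which $\xi$ is integral. The ring $\mathcal O_v[t]/\chi$ is self-dual for the pairing $\mathrm{res}(pp'/\chi)$. Passing to dual lattices identifies these $\Lambda$ with the ideals of finite index of
$$\mathcal O_v[t]/(\chi,\beta)\simeq\prod_P\prod_{\mathfrak p\mid v}\mathcal O_{\mathfrak p}[\epsilon]/\epsilon^{m_P}.$$
An ideal of colength $e$ over $\mathcal O_v$ has weight $\eta_s(\varpi_v)^{-e}$.

The ideal zeta function of $\mathcal O_{\mathfrak p}[\epsilon]/\epsilon^m$ is known (see [R]), and we recall the count. An ideal $J$ has graded pieces $\mathfrak p^{a_0},\dots,\mathfrak p^{a_{m-1}}$ with $a_0\ge\dots\ge a_{m-1}\ge0$. Once $J\cap(\epsilon)$ is fixed, there are $q_{\mathfrak p}^{a_1}$ choices for $J$. So there are $q_{\mathfrak p}^{a_1+\dots+a_{m-1}}$ ideals of this type. The generating series by colength is therefore $\prod_{j=1}^m(1-q_{\mathfrak p}^{j-1}\mathsf x^j)^{-1}$.

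Hence (2.1) converges absolutely for $\mathrm{Re}(s)<-1$, and its factor outside $\Sigma$ is
$$\prod_P\prod_{j=1}^{m_P}L^\Sigma\big(1-j(s+1),\eta_P^{-j}\big).$$
Hecke $L$-functions do not vanish at $1$, so this product has a pole of order $r(\mathfrak o)$ at $s=-1$.

If $l_->0$, the Lie algebra of $\tilde Q$ does not meet $\tilde{\mathfrak g}_+$, so $f_{\tilde Q}=0$. For $\mathrm{Re}(s)<-1$, all the exponentials in (Z3) therefore decay. Also $\mathfrak o\cap\tilde{\mathfrak g}_+(F)$ is the free orbit of $X_{\mathfrak o}$. By dominated convergence, $I_{\mathfrak o}(\eta_s,f)$ equals (2.1). This settles $s=-1$. The transposed argument, with $\xi$ cyclic, settles $s=1$.

Restricting $\eta_P$ to $\mathbb A^\times$ gives $d\le d_P\deg P$. Hence $r(\mathfrak o)\le\lfloor n/d\rfloor$. Equality holds for $(\chi,\beta)=(t^n,0)$. By (S2), a single class can be isolated in the total sum, which proves the last assertion. ∎

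## 3. Non-separable classes

In this section we prove Theorem 0.4.

### 3.1. An algebraic lemma

Let $m\ge2$ and $N=m^2-1$. Let $(X_a)$ be an orthonormal basis of $\mathfrak{sl}_m(\mathbb C)$ for the trace form. Consider the algebra of polynomial differential operators in $Y=\sum y_aX_a$ and $u,w\in\mathbb C^m$. Put
$$p_j=\mathrm{tr}\,Y^j,\qquad \Delta=\sum\partial_a^2,\qquad \mathsf E=\sum y_a\partial_a,$$
$$L_a=[X_a,Y]\cdot\partial_Y,\qquad U_a=X_au\cdot\partial_u,\qquad W_a=X_aw\cdot\partial_w .$$

**Lemma 3.1.** *Let $\Theta$ be an element of a left module over this algebra. Suppose it is killed by*

- *(a) $p_2,p_3,p_4$ and $\Delta$;*
- *(b) $u\cdot\partial_w$, $w\cdot\partial_u$ and $Yu\cdot\partial_w$;*
- *(c) all the $L_a+U_a+W_a$.*

*Then $\Theta=0$.*

*Proof.* Write $\equiv$ for congruence modulo the annihilator of $\Theta$. This is a left ideal, so it is closed under commutators. We compute $\mathsf C=\sum L_a^2$ in two ways, using
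$$\sum_a(X_a)_{ij}(X_a)_{kl}=\delta_{il}\delta_{jk}-\tfrac1m\delta_{ij}\delta_{kl}.$$

*First computation.* Commutators in (b) give $\mathsf U:=u\cdot\partial_u\equiv w\cdot\partial_w$ and $\sum y_aU_a\equiv\sum y_aW_a$. Since $\sum y_aL_a=0$, condition (c) shows that both of the last two operators are $\equiv0$. Taking a commutator with $\Delta$ gives $\sum\partial_aU_a\equiv0$. Hence
$$0\equiv\Big[\sum\partial_aU_a,\sum y_bW_b\Big]=\sum U_aW_a=(u\cdot\partial_w)(w\cdot\partial_u)-\mathsf U-\tfrac1m\mathsf U\,(w\cdot\partial_w)\equiv-\mathsf U-\tfrac1m\mathsf U^2 .$$
On the other hand, $\sum U_a^2=(m-1)(\mathsf U+\frac1m\mathsf U^2)$, and this is $\equiv\sum W_a^2$. Therefore
$$\mathsf C\equiv\sum(U_a+W_a)^2\equiv0.$$

*Second computation.* From $[\Delta,p_2]=4\mathsf E+2N$ we get $\mathsf E\equiv-N/2$. Put
$$\mathsf A=\sum\mathrm{tr}(Y^2X_aX_b)\partial_a\partial_b,\qquad\mathsf B=\sum\mathrm{tr}(YX_aYX_b)\partial_a\partial_b .$$
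Direct expansion gives $\mathsf C=2\mathsf B-2\mathsf A+2m\mathsf E$.

The Laplacian of $p_4$ is $4\mu p_2$, where $\mu=(2m^2-3)/m$. Hence
$$[\Delta,[\Delta,p_4]]=32\mathsf A+16\mathsf B+32\mu\mathsf E+8\mu N,$$
and so $2\mathsf A+\mathsf B\equiv\mu N/2$.

Write $p_3=\sum\gamma_{abc}y_ay_by_c$ with $\gamma$ symmetric. Then $\sum_{a,b}\gamma_{abc}\gamma_{abe}=\kappa\delta_{ce}$, where $\kappa=(m^2-4)/(2m)$. The operator $p_3(\partial)$ is a non-zero multiple of $(\mathrm{ad}\,\Delta)^3p_3$, so it kills $\Theta$. By Leibniz's rule,
$$[p_3(\partial),p_3]=9\big(\mathsf A-\tfrac1mp_2\Delta\big)+18\kappa\mathsf E+6\kappa N,$$
and so $\mathsf A\equiv\kappa N/3$. This includes the case $m=2$, where $p_3=0$ and $\kappa=0$. It follows that
$$\mathsf C\equiv(\mu-2\kappa-m)N=N/m .$$
Comparing the two computations gives $\Theta=0$. ∎

### 3.2. Choice of a class

Suppose $D$ is non-zero and vanishes on the separable classes. Among the classes with $D_{\mathfrak o}\ne0$, choose one, with invariants $\chi$ and $z$, for which the number $n_*$ of distinct roots of $\chi$ is maximal. Then $n_*<n$. So $\chi$ has an irreducible factor $P$ of multiplicity $m\ge2$.

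**Lemma 3.2.** *If $D_{(\chi,\beta,z)}\neq0$, then $P^m\mid\beta$.*

*Proof.* Write $\chi=\chi_0\chi_1$ and $\beta=\chi_0\beta_1$, where $\chi_0=\gcd(\chi,\beta)$. For all but finitely many $\lambda\in F$, the polynomial $\chi_1-\lambda\beta_1$ is separable and prime to $\chi_0$. By Lemma 1.1(2), $\chi_0(\chi_1-\lambda\beta_1)$ has at most $n_*$ distinct roots. This forces $\chi_1$ itself to be separable and prime to $\chi_0$. Hence $P^m\mid\chi_0$. ∎

Fix an archimedean place $v$. Evaluate $D_{\chi,z}$ on fixed test functions in the variable $z$ and at the places other than $v$, and pass to the variables $(A,u,w)$. For a suitable choice we obtain a non-zero generalised function $\Theta$ on $\mathfrak{gl}_n(F_v)\times V(F_v)^2$. It is invariant under $\mathrm{SL}_n(F_v)$, by (S1). Let $\Box$ be the Laplacian in $A$ for the real quadratic form $\mathrm{Re}\,\mathrm{tr}A^2$, and let $\chi_A$ be the characteristic polynomial of $A$.

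**Lemma 3.3.** *Let $\phi$ be a compactly supported smooth function on the monic polynomials of degree $n$ over $F_v$. Suppose it vanishes on those with at most $n_*$ distinct roots. Then $\phi(\chi_A)\Box^j\Theta=0$ for all $j\ge0$.*

*Proof.* Put $h=\phi(\chi_A)f_v$. By (S2), $D(h\otimes f^v)=0$ for every $f^v$. For $\lambda\in F$, the operator
$$g_\lambda=\mathcal F_1^{-1}\psi(\lambda\,\mathrm{tr}A^2)\mathcal F_1=g_{\lambda,v}\otimes g_\lambda^v$$
preserves $D$. Hence
$$D(g_{\lambda,v}h\otimes f^v)=D(h\otimes g^v_{-\lambda}f^v)=0 .$$
By density, the left side vanishes for all $\lambda\in F_v$. Differentiating at $0$ in a suitable real direction gives $D(\Box^jh\otimes f^v)=0$.

Now multiply $f^v$ by the characteristic functions of shrinking neighbourhoods of $(\chi,z)$ at a finite place. By dominated convergence, the same identity holds for $D_{\chi,z}$. ∎

### 3.3. Restriction to a slice

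Choose a point of the support of $\Theta$. Let $A_0$ be the semi-simple part of its first component, and let $\mathfrak m$ be the centraliser of $A_0$. Let $\alpha$ be a root of $P$, and put $K=F_v(\alpha)$. The corresponding isotypic subspace of $A_0$ is $V'\simeq K^m$.

Write $\mathfrak m=\mathfrak s\oplus\mathfrak c$, an orthogonal sum with $\mathfrak s=\mathfrak{sl}_m(K)$. Let $Y$ be the coordinate in $\mathfrak s$. Let $\Omega\subset\mathfrak m$ be the product of a small ball about $0$ in $\mathfrak s$ and a small neighbourhood of $A_0$ in $\mathfrak c$.

The slice $\Omega\times V(F_v)^2$ is transverse to the $\mathrm{SL}_n(F_v)$-orbits, so invariant generalised functions can be restricted to it. Let $\delta(A)$ be the absolute value of the real determinant of $\mathrm{ad}A$ on $\mathfrak m^\perp$. Let $\Theta_j$ be $\delta^{1/2}$ times the restriction of $\Box^j\Theta$. The slice meets the orbit of the chosen point, so $\Theta_0\ne0$.

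Harish-Chandra's computation of the radial part gives
$$\Theta_{j+1}=(\Box_{\mathfrak s}+\Box_{\mathfrak c}+\mathcal R)\Theta_j,\tag{3.1}$$
where $\mathcal R$ has smooth coefficients and differentiates only in $x=(u,w)$. To see this, let $\Psi$ be invariant and $Z\in\mathfrak m^\perp$. Differentiate the identity $\Psi(e^{\tau Z}Ae^{-\tau Z},x)=\Psi(A,e^{-\tau Z}x)$ once and twice. First derivatives along $\mathfrak m^\perp$ become derivatives in $x$. The operator $\Box_{\mathfrak m^\perp}$ becomes the vector field $\nabla\log\delta$ on $\mathfrak m$, plus derivatives in $x$. Conjugation by $\delta^{1/2}$ removes this vector field.

We now check the hypotheses of Lemma 3.1 for $\Theta_0$, in the variable $Y$ and the $V'$-components of $u$ and $w$. When $K=\mathbb C$, the operators of that lemma act through holomorphic derivatives.

*Hypothesis (a).* On $\Omega$, the function $p_j(Y)$ is the centred $j$-th power sum of the $m$ roots of $\chi_A$ near $\alpha$. It is thus a smooth function of $\chi_A$. If a polynomial close to $\chi$ has at most $n_*$ distinct roots, these $m$ roots coincide. So Lemma 3.3 gives $p_j\Theta_i=0$ for all $j\geq2$ and $i\geq0$.

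Let $q$ be the real quadratic form on $\mathfrak s$, which is a multiple of $\mathrm{Re}\,p_2$. Let $\mathsf E_{\mathbb R}$ be the real Euler field and $N'=\dim_{\mathbb R}\mathfrak s$. The commutator of the operator in (3.1) with $q$ is $4\mathsf E_{\mathbb R}+2N'$. Hence $\Theta_0$ and $\Theta_1$ are both homogeneous of degree $-N'/2$ in $Y$.

Pair the identity $\Box_{\mathfrak s}\Theta_0=\Theta_1-(\Box_{\mathfrak c}+\mathcal R)\Theta_0$ with a test function $\varphi(Y/\tau,\cdot)$, where $0<\tau\le1$. The left side is $\tau^{N'/2-2}\langle\Box_{\mathfrak s}\Theta_0,\varphi\rangle$. The right side is $O(\tau^{N'/2})$. Letting $\tau\to0$ gives $\Box_{\mathfrak s}\Theta_0=0$.

If $K=\mathbb R$, this says that $\Delta\Theta_0=0$. If $K=\mathbb C$, it says that $(\Delta+\bar\Delta)\Theta_0=0$. A commutator with $p_2$ then shows that $\mathsf E+N/2$ kills $\Theta_0$, and a commutator with $\mathsf E+N/2$ gives $\Delta\Theta_0=0$.

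*Hypothesis (b).* Let $p\in F_v[t]$ be divisible by $\chi/P^m$. By Lemma 3.2, $\mathrm{res}(p\beta/\chi)=0$ for every class contributing to $D_{\chi,z}$. So $D_{\chi,z}$ is invariant under $n(p)$, placed at $v$. It is also invariant under the conjugate of $n(p)$ by $\mathcal F_2$. Therefore the real vector fields $p(A)u\cdot\partial_w$ and $p(A)w\cdot\partial_u$ kill $\Theta$.

Let $\pi$ be the projector onto $V'$, and let $c\in K$. On $\Omega$, both $c\pi$ and $cY\pi$ are polynomials in $A$ whose coefficients are smooth $F_v$-valued functions of $\chi_A$. By (S2), we may replace these coefficients by their values at $\chi_A=\chi$. The resulting polynomials are divisible by $\chi/P^m$. Taking $c=1$, and also $c=i$ if $K=\mathbb C$, gives (b).

*Hypothesis (c).* This is the infinitesimal invariance of $\Theta_0$ under $\mathrm{SL}_m(K)\subset\mathrm{SL}_n(F_v)$.

Lemma 3.1 now gives $\Theta_0=0$, a contradiction. Theorem 0.4 is proved. ∎

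## 4. Separable classes

### 4.1. Reduction to rank one

Fix a separable $\chi$ and a value of $z$. The elements of $\tilde{\mathfrak g}$ with these invariants form a smooth closed subvariety $Z$. It is a homogeneous vector bundle over one conjugacy class of $\mathfrak{gl}_n$, and its defining equations have independent differentials. By (S2) and Hadamard's lemma, each $D_{(\chi,\beta,z)}$ factors through restriction to $\mathcal S(Z(\mathbb A))$. On this space, $R$ defines an action of $\mathrm{SL}_2(\mathbb A[t]/\chi)$.

Let $P$ be an irreducible factor of $\chi$, and let $E=F[t]/P$, a direct factor of $F[t]/\chi$. Let $u_P$ and $\xi_P$ be the corresponding components of $u$ and $\xi$. For $a\in\mathbb A_E^\times$, let $\sigma_a$ and $\sigma'_a$ act on functions by the substitutions $\xi_P\mapsto a\xi_P$ and $u_P\mapsto au_P$ respectively. Put $\theta_a=\sigma'_a\sigma_a^{-1}$ and $\omega_E=\omega\circ N_{E/F}$.

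Fix a class $\mathfrak o_0=(\chi,\beta,z)$ with $P\mid\beta$. For $b\in E$, define $\mathfrak o_b=(\chi,\beta_b,z)$ by
$$\beta_b\equiv\beta\pmod{\chi/P},\qquad\beta_b\equiv b\,\chi/P\pmod P .$$
For $b\neq0$ we have $\gcd(\chi,\beta_b)=\gcd(\chi,\beta)/P$.

**Lemma 4.1.** *Let $D$ be a summation formula of character $\omega$.*

1. *$\ell=\sum_{b\in E}D_{\mathfrak o_b}$ is invariant under $\mathrm{SL}_2(E)$.*
2. *$D_{\mathfrak o_b}\circ\theta_a=\omega_E(a)\,e^{\log|a|\,\partial}D_{\mathfrak o_b}$.*
3. *Suppose that $D_{\mathfrak o_b}=0$ for all $b\ne0$. Then $\partial D_{\mathfrak o_0}=0$. Moreover $D_{\mathfrak o_0}=0$, unless $s=\pm1$ and $d_P=1$.*

*Proof.* The group $\mathrm{SL}_2(F[t])$ maps onto $\mathrm{SL}_2(F[t]/\chi)$. So $D_{\chi,z}$ is invariant under $\mathrm{SL}_2(E)$, by Lemma 1.1(3). The distribution $\ell$ is a Fourier coefficient of $D_{\chi,z}$ along the upper unipotent subgroup of the complementary factor. That subgroup commutes with $\mathrm{SL}_2(E)$, which proves part 1.

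The group $G(F_v)$ is transitive on the base of $Z(F_v)$, with stabiliser $(F_v[t]/\chi)^\times$. By Frobenius reciprocity, the $\partial^jD_{\mathfrak o_b}$ correspond to distributions on one fibre, which transform under this stabiliser according to (1.1). On the fibre, $\theta_a$ is the action of $a$, whose determinant is $N_{E/F}(a)$. This proves part 2.

In part 3, $D_{\mathfrak o_0}=\ell$ is invariant under the Weyl element and under $n(x)$ for all $x\in\mathbb A_E$. It is therefore invariant under $\mathrm{SL}_2(E_{\mathfrak p})$ for every finite place $\mathfrak p$ of $E$. The invariant distributions on $E_{\mathfrak p}^2$ are spanned by the Dirac and Haar measures. On these, $\theta_a$ acts by $|a|$ and $|a|^{-1}$. Since the bundle is locally trivial, we obtain
$$D_{\mathfrak o_0}\circ(\theta_a-|a|)(\theta_{a'}-|a'|^{-1})=0,\qquad a,a'\in E_{\mathfrak p}^\times .$$
Take $a=a'$ with $|a|\neq1$. Then $\theta_a$ acts semi-simply on the span of the $D_{\mathfrak o_0}\circ\theta_a^j$. By part 2, this forces $\partial D_{\mathfrak o_0}=0$.

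If $D_{\mathfrak o_0}\ne0$, it follows that $\omega_{E,\mathfrak p}=|\cdot|^{\pm1}$ for every $\mathfrak p$. The sign is that of $\mathrm{Re}(s)$, so it does not depend on $\mathfrak p$. Thus $\omega_E=|\cdot|^{\pm1}$, which means that $s=\pm1$ and $\eta_P=1$. ∎

### 4.2. Proof of Theorem 0.3

**Proposition 4.2.** *Let $C$ be a summation formula of character $\omega$ whose regular semi-simple terms vanish. Then $\partial^{k(\omega)}C=0$.*

*Proof.* Put $r_s(\mathfrak o)=r(\mathfrak o)$ if $s=\pm1$, and $r_s(\mathfrak o)=0$ otherwise. We show that $\partial^{r_s(\mathfrak o)}C_{\mathfrak o}=0$ for separable $\mathfrak o$, by induction on $\deg\gcd(\chi,\beta)$. Degree $0$ is the hypothesis.

Otherwise write $\mathfrak o=\mathfrak o_0$, with $P$ dividing $\gcd(\chi,\beta)$. The classes $\mathfrak o_b$ with $b\ne0$ have a common value $r'$ of $r_s$. We have $r_s(\mathfrak o_0)=r'+1$ if $s=\pm1$ and $d_P=1$, and $r_s(\mathfrak o_0)=r'$ otherwise. Lemma 4.1(3), applied to $\partial^{r'}C$, completes the induction.

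Since $r_s\le k(\omega)$, the formula $\partial^{k(\omega)}C$ vanishes on all separable classes. It is zero by Theorem 0.4. ∎

Part 1 of Theorem 0.3 was proved in §1.2. Let $D$ be any trace formula of character $\omega$, and put $k=k(\omega)$. Apply Proposition 4.2 to $D-I^{(0)}$. By (1.3), we obtain
$$\partial^kD=I^{(-k)} .$$
By Theorem 0.2, $I^{(-k)}\ne0$ and $\partial I^{(-k)}=0$. So $D$ has degree exactly $k$.

If $k=0$, the displayed identity says that $D=I^{(0)}$. If $k>0$, then $I^{(0)}+I^{(-k)}$ is a second trace formula. ∎

## 5. The converse theorem

Let $D$ be an equivariant summation formula, with coefficients $c(\mathfrak o)$. Put $H_v=\ker\omega_v$ for $v\in S$, and $H_v=F_v^\times$ otherwise. Let $H=F^\times\cap\prod_vH_v$.

We use Hecke's density theorem in the following form. Given finitely many unitary Hecke characters, their joint values at the uniformisers outside any finite set of places are dense in the closure of their joint image.

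### 5.1. Passage to quadratic forms

**Lemma 5.1.** *The coefficient $c(\mathfrak o)$ depends only on the isometry class of $B_{\mathfrak o}$.*

*Proof.* By Lemma 1.1(2), $c$ is independent of $z$ and invariant under $\chi\mapsto\chi-\lambda\beta$. For separable $\chi$ and $\gamma\in(F[t]/\chi)^\times$, the matrix $\mathrm{diag}(\gamma,\gamma^{-1})$ acts by $(u,\xi)\mapsto(\gamma u,\xi\gamma)$. So $c$ is also invariant under $\beta\mapsto\gamma^2\beta \bmod \chi$.

Fix a non-degenerate form $B$ on $V$, and put $u^*=B(u,\cdot)$. The regular semi-simple classes with $B_{\mathfrak o}\simeq B$ are those of the elements $(A,u,u^*,z)$ with $A$ self-adjoint and $u$ cyclic. Replacing $A$ by a general $A+\lambda uu^*$, we may assume that $\chi_A$ is separable. The coefficient is then independent of $u$, and we denote it by $c(A)$. We have $c(A+\lambda uu^*)=c(A)$ whenever $u$ is cyclic for $A$ and both characteristic polynomials are separable.

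Given $A$, choose cyclic vectors $u_i$ such that the $u_iu_i^*$ form a basis of the self-adjoint operators. Put $A_j=A+\sum_{i\le j}\lambda_iu_iu_i^*$. Consider the condition that, for all $j$, the polynomial $\chi_{A_j}$ is separable and $u_{j+1}$ is cyclic for $A_j$. It is Zariski open in $(\lambda_i)$ and holds at $0$. So the function $c$ takes the value $c(A)$ on a non-empty Zariski open set of self-adjoint operators. Any two such sets meet. ∎

We write $c(B)$ for this value.

**Lemma 5.2.** *For $h\in H$, we have $c(\langle hb_1,b_2,\dots,b_n\rangle)=c(\langle b_1,\dots,b_n\rangle)$.*

*Proof.* Take $\chi=\prod(t-\alpha_i)$ with distinct $\alpha_i\in F$. The class with $\beta/\chi=\sum b_i/(t-\alpha_i)$ has form $\langle b_1,\dots,b_n\rangle$. Apply §4.1 with $P=t-\alpha_1$ and $E=F$, so that $\mathfrak o_b$ has $b_1=b$. It suffices to prove that $\ell\circ\sigma_h=\ell$.

*The constant term.* Fix $f$, and put $\varphi(a)=D_{\mathfrak o_0}(\sigma_af)$ for $a\in\mathbb A^\times$. On such functions, $\sigma_a$ acts by translation, and $\sigma'_a=\omega(a)\sigma_a$ by Lemma 4.1(2). For $\gamma\in F^\times$, the distribution $D_{\mathfrak o_0}$ is fixed by $\theta_\gamma$ and by $\sigma_\gamma\sigma'_\gamma=R(\mathrm{diag}(\gamma,\gamma^{-1}))$. So $\varphi$ is invariant under $F^{\times2}$. It is also invariant under a compact open subgroup of the finite ideles.

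At a finite or real place $v$ we have
$$(\sigma_a-1)(\sigma'_{a'}-1)\varphi=0,\qquad a,a'\in F_v^\times.\tag{5.1}$$
Indeed, this operator produces test functions vanishing where $u_P=0$ or $\xi_P=0$. At a real place such functions are divisible by $\xi_Pu_P$. In both cases (S2) applies.

At every archimedean place, $(u_P\partial_{u_P})(\xi_P\partial_{\xi_P})f$ is divisible by $\xi_Pu_P$. The conjugate statement also holds at a complex place. So $\varphi$ satisfies a second-order differential equation with constant coefficients in each archimedean direction, and is $F_\infty^\times$-finite.

By finiteness of ray class groups, the translates $\sigma_{x^2}\varphi$, for $x\in\mathbb A^\times$, span a finite-dimensional representation of $F^\times\backslash\mathbb A^\times$. Decompose $\varphi=\sum\varphi_\mu$ into generalised eigenvectors, where $\mu$ runs over Hecke characters. By (5.1), at each finite place one of $\mu_v$ and $(\mu\omega^2)_v$ is trivial. Hence $\mu=1$ or $\mu=\omega^{-2}$. For unitary characters this follows from Hecke's theorem, since a group is not a union of two proper subgroups. A non-unitary character is non-trivial at every place, so that case is immediate.

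We claim that for every $v$, a power of $\sigma_{h_v}-1$ kills $\varphi_1$.

- If $v$ is complex, this holds because $h_v$ is a square.
- If $v$ is not complex and $\omega_v^2=1$, then $\omega_v(h)=1$. The claim is (5.1) with $a=a'=h_v$.
- If $v$ is not complex and $\omega_v^2\ne1$, some $\sigma'_{x^2}-1$ with $x\in F_v^\times$ is invertible on the generalised eigenspace. Then (5.1) gives $\sigma_{h_v}\varphi_1=\varphi_1$.

Almost all the $\sigma_{h_v}$ fix $\varphi_1$, so $\sigma_h$ is unipotent on $\varphi_1$. Since $\sigma_h^2\varphi_1=\varphi_1$, we get $\sigma_h\varphi_1=\varphi_1$. Exchanging $\sigma$ and $\sigma'$ treats $\mu=\omega^{-2}$, because $\sigma'_h=\sigma_h$ on these functions. Thus $D_{\mathfrak o_0}\circ\sigma_h=D_{\mathfrak o_0}$.

*The cuspidal part.* The operator $\sigma_h$ normalises $R(\mathrm{SL}_2(F))$. So $\ell'=\ell\circ\sigma_h-\ell$ is invariant under $\mathrm{SL}_2(F)$. The function $g\mapsto\ell'(R(g)f)$ is smooth, and has uniform moderate growth by continuity of $\ell'$. We have just shown that its constant term vanishes. It therefore lies in the cuspidal $L^2$-space.

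At almost every $v$, the Hecke operator of $\mathrm{diag}(\varpi_v,\varpi_v^{-1})$ acts on $f$ as $q_v(\theta_{\varpi_v}+\theta_{\varpi_v}^{-1})+q_v-1$. So our function has the Hecke eigenvalues of the principal series induced from $\omega_v$.

If the function is non-zero, there is a unitary cuspidal representation $\Pi$ of $\mathrm{GL}_2(\mathbb A)$ whose restriction to $\mathrm{SL}_2$ has these eigenvalues [LL]. For a large finite set $\Sigma$, it satisfies
$$L^\Sigma(x,\Pi\times\Pi^\vee)=\zeta_F^\Sigma(x)^2L^\Sigma(x,\omega)L^\Sigma(x,\omega^{-1}).$$
By [JS], the Euler product on the left converges absolutely for $\mathrm{Re}(x)>1$ and has a simple pole at $1$. The convergence forces $\omega$ to be unitary. But then the right side has a pole of order at least $2$. Hence $\ell'=0$. ∎

### 5.2. Local invariants

Let $\sim$ be the equivalence relation on non-degenerate forms generated by isometry and by multiplying one diagonal entry by an element of $H$. It preserves the signs $\omega_v(\det B)$ for $v\in S$, and the signatures at the real places of $S$.

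**Lemma 5.3.** *Two forms $B,B'$ of dimension $n$ with the same signs and signatures at $S$ are equivalent.*

*Proof.* If $S$ is empty, then $H=F^\times$ and the claim is clear. So assume $S\neq\emptyset$, which implies that $\omega$ is unitary. We argue by induction on $n$, the case $n=1$ being immediate.

After scaling both forms, we may assume that $B'$ represents $1$. By weak approximation, we can write $B=\langle b_1,b_2,\dots\rangle$ with $b_1>0$ at the real places of $S$. It suffices to find $h_1,h_2\in H$ such that $\langle b_1h_1,b_2h_2\rangle$ represents $1$. We can then split off $\langle1\rangle$ from both forms and apply the induction hypothesis.

Suppose first that $\omega^2=1$. Let $\mathrm{Nm}$ be the norm form of the associated quadratic field. Its non-zero values lie in $H$. The quaternary form $b_1\mathrm{Nm}\perp b_2\mathrm{Nm}$ represents $1$, by the Hasse–Minkowski theorem. This gives $h_1$ and $h_2$.

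Now suppose that $\omega^2\ne1$. We use two facts.

(i) Let $L_v\supset F_v^{\times2}$ be open subgroups, almost all containing the units, and let $x$ be an idele. Then $F^\times$ meets $x\prod L_v$, provided that $\kappa(x)=1$ for every Hecke character $\kappa$ trivial on all the $L_v$. This is Pontryagin duality.

(ii) Let $\kappa,\kappa'$ be Hecke characters of order at most $2$. Suppose that $\kappa'_v=1$ implies $\kappa_v=1$ for almost all $v\notin S$. Then $\kappa\in\{1,\kappa'\}$. Otherwise the set $\{\kappa'=1,\ \kappa=-1\}$ is non-empty, and almost all uniformisers in it belong to places of $S$. By Hecke's theorem, $\omega=-1$ on this set. Then $\omega=\kappa$ on $\ker\kappa'$, which contradicts $\omega^2\neq1$.

Let $\Sigma$ be the finite set of $v\in S$ with $\omega_v(b_2)=-1$. For $v\in\Sigma$, there is $x_v\in H_v$ such that the Hilbert symbol $(b_1x_v,\cdot)_v$ differs from $\omega_v$. At a finite place this holds because $H_v\ne F_v^{\times2}$. At a real place it holds because $b_1>0$. Put $x_v=1$ elsewhere. Apply (i) with $L_v=F_v^{\times2}$ on $\Sigma$ and $L_v=H_v$ elsewhere, using (ii) with $\kappa'=1$. We obtain $h_1\in H$ such that the character $\kappa'=(b_1h_1,\cdot)$ satisfies $\kappa'_v\ne\omega_v$ for all $v\in\Sigma$.

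If $\kappa'_v(b_2)=-1$, then $\kappa'_v$ is non-trivial on $H_v$. For otherwise we would have $\kappa'_v=\omega_v$ and $v\in\Sigma$. So there is an idele $x'\in\prod H_v$ with $\kappa'_v(b_2x'_v)=1$ for all $v$. In particular $\kappa'(x')=1$. Apply (i) and (ii) with $L_v=H_v\cap\ker\kappa'_v$. We obtain $h_2\in H$ with $(b_1h_1,b_2h_2)_v=1$ for all $v$. The Hasse–Minkowski theorem concludes the proof. ∎

### 5.3. Proof of Theorem 0.5

The first assertion follows from Lemmas 5.1, 5.2 and 5.3.

If $k(\omega)>0$, then $\omega$ is not unitary. So $S$ is empty and $c$ is constant. If $c\neq0$, then $c^{-1}D$ is an equivariant trace formula, which contradicts Theorem 0.3.

Now let $k(\omega)=0$. By Proposition 4.2, $c$ determines $D$. It remains to realise an arbitrary function $\gamma$ of $\varepsilon(\mathfrak o)$.

For $v\in S$, let $\iota_v$ be the involution of $\mathcal S(\tilde{\mathfrak g}(\mathbb A))$ given by matrix transposition at $v$. It preserves $\mathrm{inv}$ and commutes with the $\mathcal F_i$. It also preserves $\omega$-equivariance, because $\omega_v^2=1$.

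For regular semi-simple $X$, we have ${}^tX=g\cdot X$, where $g$ sends $A^iu$ to ${}^t(\xi A^i)$. So $\det g\equiv\det B_{\mathfrak o}$ modulo squares, and
$$O_{\mathfrak o}\circ\iota_v=\omega_v(\det B_{\mathfrak o})\,O_{\mathfrak o}.$$

Each $f$ is fixed by almost all the $\iota_v$. It is therefore a finite sum $\sum_\varepsilon f_\varepsilon$ of joint eigenvectors, where $\varepsilon\in\bigoplus_{v\in S}\{\pm1\}$. Extend $\gamma$ by zero to all such $\varepsilon$. Then
$$D_{\mathfrak o}(f)=\sum_\varepsilon\gamma(\varepsilon)\,I^{(0)}_{\mathfrak o}(f_\varepsilon)$$
is an equivariant summation formula with $c(\mathfrak o)=\gamma(\varepsilon(\mathfrak o))$. ∎
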